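# When Is Data Splitting Admissible?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fithian, Sun and Taylor (2014) gave a sufficient condition for a data-splitting test of one natural parameter in an exponential family to be inadmissible. We give necessary and sufficient conditions, and we allow hypotheses of any dimension. Under a continuity assumption, every nontrivial data-splitting test is inadmissible if and only if the efficient Fisher information left in the selection sample is nonsingular. Each such test is then beaten at every alternative. In linear regression, the split $t$- and $F$-tests are inadmissible for every selection design and selection event, and the split $z$- and $\chi^2$-tests are admissible exactly when one linear identity holds. We then drop the exponential family. For i.i.d. data whose null hypothesis has a sufficient statistic, we construct an explicit test that has the same type I error as the split test and at least its power against every distribution, with a strict gain under mild conditions. A real-analytic counterexample shows that some assumption on the null is necessary.

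## 1 Introduction

An analyst who splits her data gives each part one job:

1. **Selection:** the first part, $Y_1$, decides which hypothesis is tested.
2. **Inference:** the second part, $Y_2$, decides whether it is rejected.

Her test is valid conditionally on the selection event $A$, but it ignores whatever $Y_1$ can still tell us once $A$ is known. Fithian, Sun and Taylor (2014), henceforth FST, showed that this usually makes the test inadmissible.

Their theorem concerns a scalar parameter of an exponential family. Let $T_1$ and $U_1$ be the first-sample sufficient statistics for this parameter and for the nuisance parameters. They prove inadmissibility when, given $U_1$ and $A$, the statistic $T_1$ varies by more than the gap between the test's acceptance and rejection regions. When the gap is zero, the remaining case is that $T_1$ is a function of $U_1$ on $A$.

This leaves open the remaining case, hypotheses about several parameters, and all models that are not exponential families. The remaining case already occurs in the simplest of problems.

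**Example 1 (A pilot observation).** Let $Z_1,\dots,Z_n$ be i.i.d. $N(\mu,\sigma^2)$, with both parameters unknown and $n\ge3$. If $Z_1>3$, we test $\mu=0$ by a $t$-test on $Z_2,\dots,Z_n$. Here $T_1=Z_1$ and $U_1=Z_1^2$, so $T_1=\sqrt{U_1}$ on $A$, and the FST theorem does not apply. Nevertheless, we will see that another test has the same selective level and higher power at every $(\mu,\sigma^2)$ with $\mu\neq0$. What matters is that the square root is not *affine*.

### 1.1 The Information That Splitting Ignores

Our results for exponential families make the following statement precise:

> A test can afford to ignore the first sample only if it is blind to every direction in which that sample can still vary.

Theorem 3 proves this for hypotheses of any dimension. It replaces the exception "$T_1$ is a function of $U_1$" by "some linear combination of $T_1$ is an affine function of $U_1$," and Corollary 4 shows that the exception cannot be narrowed further. Theorem 5 decides the admissibility of individual tests.

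Outside exponential families we use a different idea. Exchanging an observation between the two samples does not change the likelihood. If the exchange preserves selection but changes the decision, then the split test is in effect tossing a coin. Theorem 8 replaces the coin by an informative statistic.

### 1.2 Outline

Section 2 sets up the problem and reviews earlier work. Section 3 treats exponential families, and Section 4 applies the results to linear regression. Section 5 treats arbitrary i.i.d. models and shows where inadmissibility fails. Section 6 states what remains open.

## 2 The Problem of Admissibility

### 2.1 Comparing Selective Tests

Let $Y_1$ and $Y_2$ be independent, and let the selection event $A$ depend only on $Y_1$ and have positive probability. A *test* is a measurable function of $(Y_1,Y_2)$ with values in $[0,1]$. A *data-splitting test* depends only on $Y_2$. Rejection probabilities are always conditional on $A$.

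A test $\phi^*$ *dominates* $\phi$ if its rejection probability is no larger at any null distribution, no smaller at any alternative, and different somewhere. If no such $\phi^*$ exists, $\phi$ is *admissible*. We call $\phi$ *strictly dominated* if some $\phi^*$ has the same rejection probability at every null distribution and a strictly larger one at **every** alternative.

FST ask of a competitor only that it have level $\alpha$ and better power. A strictly dominated level-$\alpha$ test is therefore inadmissible in their sense too. For tests that reject with probability exactly $\alpha$ throughout the null, the two definitions agree whenever power functions are continuous and the null lies in the closure of the alternative.

### 2.2 Leftover Information

**Model 1 (Split exponential family).** The independent samples $Y_1,Y_2$ have densities
$$\exp\{\theta'T_i(y)+\zeta'U_i(y)-\psi_i(\theta,\zeta)\}f_i(y),\qquad i=1,2,$$
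where $\theta\in\mathbb R^k$ and $\eta=(\theta,\zeta)$ ranges over an open set $\Theta\subseteq\mathbb R^p$. We test $\theta=0$ against $\theta\ne0$, and $\Theta$ contains a null point $(0,\zeta_0)$.

The case $p=k$ is allowed, and any point null for $\theta$ can be shifted to zero. Write
$$X_i=(T_i,U_i),\qquad X=(T,U)=X_1+X_2.$$
Through Section 4, all distributions are conditional on $A$, and $\mathbb E_0$ denotes expectation at $(0,\zeta_0)$. The samples remain independent, null sets do not depend on $\eta$, and $X$ is sufficient. By sufficiency we may regard any test as a Borel function of $X$, and a data-splitting test as a Borel function of $X_2$.

The leftover Fisher information in $Y_1$ is $\operatorname{Var}(X_1)$. Let $S$ be the support of $X_1$, and let $V=\operatorname{span}(S-S)$, which is the range of this matrix. At $(0,\zeta_0)$, write the least-squares regression
$$T_1=\text{const}+BU_1+R,\qquad J=\operatorname{Var}(R).$$
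We call $J$ the *efficient leftover information* about $\theta$. It is singular exactly when $a'T_1$ is a.s. an affine function of $U_1$ for some $a\ne0$. Since $R$ and $U_1$ are uncorrelated,
$$V=\{(Bu+e,\,u):\ u\in\operatorname{range}\operatorname{Var}(U_1),\ e\in\operatorname{range}J\}.\tag{1}$$
In particular, $(e,0)\in V$ if and only if $e\in\operatorname{range}J$.

We call $X_1$ *diffuse* if every linear function of $X_1$ that a.s. takes values in a countable set is a.s. constant. This holds for **every** selection event when $Y_1$ has a Lebesgue density on a connected open set and $X_1$ is a real-analytic function of $Y_1$. Indeed, an analytic function that is constant on a set of positive measure is constant. A diffuse $X_1$ need not have a density, as Example 1 shows.

### 2.3 Prior Work on Admissibility and Splitting

Convexity of acceptance regions as a criterion for admissibility goes back to Birnbaum (1955) and Stein (1956). Matthes and Truax (1967) extended it to nuisance parameters, and FST derive their theorem from that extension. Proposition 2 below is a version of the Matthes–Truax criterion, and the second half of the proof of Theorem 5(b) is the argument of Birnbaum and Stein.

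Later comparisons with splitting address other criteria or particular models. Kivaranovic and Leeb (2020) show that Gaussian data-carving intervals are shorter than the corresponding split intervals. Rasines and Young (2021) compare splitting with randomization, and Sood (2024) studies carving through $p$-values. Goeman and Solari (2022) prove that splitting is inadmissible as a multiple testing procedure, where a competitor may reject hypotheses that were never selected. Jacobovic (2021) gives a sufficient condition for inadmissibility of Moran's single-split test, in which the first sample chooses the direction of a one-sided test. Neufeld, Perry and Witten (2026) review the field. We know of no earlier converse to the FST theorem, and no extension of it to vector hypotheses or to arbitrary alternatives.

Section 5 borrows one further idea: a squared discrepancy between distributions can be estimated without bias. Lehmann (1951) used this to construct unbiased nonparametric tests, and it also underlies the kernel statistics of Gretton et al. (2012).

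## 3 Data Splitting in Exponential Families

### 3.1 Convex Acceptance Sections

Fix a test $\phi(t,u)$, regarded as a function of $X$. Let $\kappa_u$ be the null law of $T$ given $U=u$, and put
$$\nu_u(dt)=\{1-\phi(t,u)\}\kappa_u(dt).$$
Let $C(u)$ be the closed convex hull of the support of $\nu_u$, and define
$$K_\phi=\{(t,u):t\in\operatorname{int}C(u)\}.$$
By construction, $\phi=1$ a.s. when $T\notin\operatorname{supp}\nu_U$. The relevant condition is
$$\phi(X)=0\quad\text{a.s. on }\{X\in K_\phi\}.\tag{2}$$
We prove the following criterion directly, because we need a strict gain at every alternative.

**Proposition 2 (Convexity criterion).** *In Model 1, the set $K_\phi$ is Borel. If (2) fails, then $\phi$ is strictly dominated. If (2) holds and $k=1$, then $\phi$ is admissible.*

*Proof.* Let $O_m$ be the open set of $(t_0,\dots,t_m)$ with $t_0\in\operatorname{int}\operatorname{conv}(t_1,\dots,t_m)$. A point lies in $\operatorname{int}C(u)$ exactly when it is interior to the hull of finitely many points of $\operatorname{supp}\nu_u$. Since $O_m$ is open, this means that
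$$\nu_u^{\otimes m}\{(t_1,\dots,t_m):(t,t_1,\dots,t_m)\in O_m\}>0\quad\text{for some }m.$$
Hence $K_\phi$ is Borel.

Suppose (2) fails. Draw $U$ from its law at $(0,\zeta_0)$, and then draw $T^0,\dots,T^m$ independently from $\kappa_U$. For some $m$, the variable
$$w=\mathbf 1_{O_m}(T^0,\dots,T^m)\,\phi(T^0,U)\prod_{i=1}^m\{1-\phi(T^i,U)\}$$
has positive mean. On $O_m$, choose measurable weights $\lambda_i>0$ with $\sum\lambda_i=1$ and $\sum\lambda_iT^i=T^0$. For instance, take $\lambda_i\propto e^{\gamma'T^i}$ with the unique $\gamma$ that matches the mean. Define
$$\Delta(t,u)=\frac1m\Big\{\sum_{i=1}^m\mathbb E[w\lambda_i\mid T^i=t,U=u]-\mathbb E[w\mid T^0=t,U=u]\Big\}.$$
Then $-\phi\le\Delta\le1-\phi$, so $\phi+\Delta$ is a test. Its gain in rejection probability at $\eta$ is a positive multiple of
$$\Lambda(\eta)=\mathbb E_0\big[\Delta\, e^{\theta'T+(\zeta-\zeta_0)'U}\big].\tag{3}$$
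By the definition of $\Delta$,
$$\Lambda(\eta)=\frac1m\,\mathbb E\Big[w\,e^{(\zeta-\zeta_0)'U}\Big(\sum_{i=1}^m\lambda_ie^{\theta'T^i}-e^{\theta'T^0}\Big)\Big].$$
This vanishes when $\theta=0$. When $\theta\neq0$, the numbers $\theta'T^i$ are not all equal on $O_m$, so it is positive by Jensen's inequality. Thus $\phi$ is strictly dominated.

For the converse, suppose that some test $\phi+\Delta$ dominates $\phi$, and define $\Lambda$ by (3). This smooth function is nonnegative for $\theta\ne0$ and nonpositive for $\theta=0$. So it vanishes at $\theta=0$, together with its $\theta$-gradient. Uniqueness of Laplace transforms in $\zeta$ gives, for any $k$,
$$\mathbb E_0[\Delta\mid U]=0,\qquad\mathbb E_0[\Delta T\mid U]=0.\tag{4}$$

Now let $k=1$ and assume (2). Then a.s. $\Delta\ge0$ in the interior of $C(U)$ and $\Delta\le0$ outside $C(U)$. There are three kinds of fiber.

- If $C(u)$ is empty or the whole line, $\Delta$ has one sign, so it vanishes by (4).
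- If $C(u)$ is a half-line with endpoint $c$, then $\Delta\cdot(T-c)$ has one sign. By (4), $\Delta$ vanishes away from $c$, and then also at $c$.
- If $C(u)=[c_1,c_2]$, fix $\theta\neq0$ with $(\theta,\zeta_0)\in\Theta$. Let $\ell_u$ be the affine function that agrees with $e^{\theta t}$ at $c_1$ and $c_2$, or the tangent if $c_1=c_2$. Then $\Delta\cdot(e^{\theta T}-\ell_u(T))\le0$. By (4), $\mathbb E_0[\Delta e^{\theta T}\mid U=u]\le0$, with equality only if $\Delta$ vanishes off $\{c_1,c_2\}$.

Since $\Lambda(\theta,\zeta_0)\ge0$, equality holds on almost every fiber of the third kind. The two identities (4) then force $\Delta=0$ at the endpoints as well. So $\Delta=0$ a.s., which contradicts domination. ∎

For $k=1$, this is an exact criterion with no assumption on the supports. The FST hypothesis produces three points of one fiber in the order accept, reject, accept, so it is one way for (2) to fail. We now determine what (2) requires of a data-splitting test.

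### 3.2 Leftover Information and Admissibility

Let $D\subseteq\mathbb R^p$ be a nonempty open set on which the law of $X_2$ dominates Lebesgue measure. For example, $X_2$ may have a density that is positive on $D$.

A data-splitting test $\phi(x)$ is *blind to $v$ on $D$* if its distributional derivative $\partial_v\phi$ vanishes there. Equivalently, on each ball in $D$, it agrees a.e. with a function that is constant along lines parallel to $v$. We say that $\phi$ *uses $T_2$ on $D$* if there is some direction $(e,0)$ to which it is not blind.

**Theorem 3.** *In Model 1, with any $k\ge1$, let $\phi$ be a data-splitting test that is not strictly dominated. Then $\phi\in\{0,1\}$ a.e. on $D$, and:*

*(a) if $X_1$ is diffuse, $\phi$ is blind on $D$ to every $v\in V$;*

*(b) if $D=\mathbb R^p$, then for arbitrary $X_1$, $\phi$ is blind to every $(e,0)$ with $e\in\operatorname{range}J$.*

*Proof.* **Step 1: invariance under differences.** Apply Proposition 2 to $\mathbb E[\phi(X_2)\mid X]$, and let $K$ be the resulting set. Put
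$$N=\{(t,u):t\in\operatorname{supp}\nu_u\}\setminus K.$$
This set is Borel, and each of its sections lies in the boundary of a convex set. So $N$ is Lebesgue null. By (2),
$$\phi(X_2)=1-\mathbf 1_K(X_1+X_2)\quad\text{a.s. on }\{X\notin N\}.$$
By independence and Fubini's theorem, almost every value $s$ of $X_1$ satisfies
$$\phi(x)=1-\mathbf 1_K(s+x)\quad\text{for Lebesgue-a.e. }x\in D.\tag{5}$$
Translation is continuous in $L^1_{\rm loc}$, so the set of $s$ satisfying (5) is closed. It therefore contains all of $S$. This shows that $\phi\in\{0,1\}$ a.e. on $D$. Comparing (5) at two points of $S$ gives
$$\phi(x+v)=\phi(x)\quad\text{for a.e. }x\in D\cap(D-v),\qquad\text{for every }v\in S-S.\tag{6}$$

**Step 2: proof of (a).** Let $\mathcal W$ be the subspace of directions to which $\phi$ is blind on $D$. We claim that every sufficiently short vector in $S-S$ belongs to $\mathcal W$.

Suppose not, and take $v_j\in(S-S)\setminus\mathcal W$ with $v_j\to0$. Let $v_j^\perp\ne0$ be the projection of $v_j$ on $\mathcal W^\perp$. Along a subsequence, $v_j^\perp/\|v_j^\perp\|$ tends to a unit vector $v_*\in\mathcal W^\perp$. For $g\in C_c^\infty(D)$, the function
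$$\Phi(v)=\int\phi(x)g(x-v)\,dx$$
is smooth on a ball about $0$, and its derivatives along $\mathcal W$ vanish on that ball. By (6),
$$\Phi(v_j^\perp)=\Phi(v_j)=\Phi(0)\quad\text{for large }j.$$
Hence $\partial_{v_*}\Phi(0)=0$. Since $g$ is arbitrary, $v_*\in\mathcal W$, a contradiction.

By the claim, $S$ is covered by countably many translates of $\mathcal W$. For each $c\in\mathcal W^\perp$, the variable $c'X_1$ thus takes countably many values, and so it is constant because $X_1$ is diffuse. Therefore $\mathcal W^\perp\subseteq V^\perp$, that is, $V\subseteq\mathcal W$.

**Step 3: proof of (b).** Choose a basis of $V$ from $S-S$. By (6), $\phi$ is a.e. invariant under the lattice generated by this basis. By (5), $\phi=1-\mathbf 1_{K'}$ a.e. for a translate $K'$ of $K$.

Let $v=(e,0)$ with $e\in\operatorname{range}J$, so that $v\in V$ by (1). Dirichlet's approximation theorem gives integers $m_j\to\infty$ such that $m_jv$ differs from a lattice point by a vector $\epsilon_j\to0$. Then
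$$\phi(\cdot+m_jv)=\phi(\cdot+\epsilon_j)\longrightarrow\phi\quad\text{in }L^1_{\rm loc},$$
and the convergence holds a.e. along a subsequence. Thus, for a.e. $x\in K'$, we have $x+m_jv\in K'$ for infinitely many $j$.

These points all lie in one section of $K'$, and that section is convex. So $K'$ contains the ray from $x$ in direction $v$. The same argument applies to $-v$. Hence $K'$ contains the whole line through almost every one of its points, and $\phi$ is blind to $v$. ∎

In particular, a test with bounded acceptance sections that is not a.e. equal to one is strictly dominated in case (b) as soon as $J\ne0$. For arbitrary tests, the theorem gives the following equivalence.

**Corollary 4.** *In Model 1, suppose that $X_1$ is diffuse or that $D=\mathbb R^p$. The following are equivalent:*

1. *The efficient leftover information $J$ is nonsingular.*
2. *Every data-splitting test that uses $T_2$ on $D$ is strictly dominated.*
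3. *Every data-splitting test that uses $T_2$ on $D$ is inadmissible.*

*Proof.* Theorem 3 and (1) show that 1 implies 2, and clearly 2 implies 3.

Suppose $J$ is singular, so that $a'T_1+b'U_1$ is constant for some $a\neq0$ and some $b$. Choose $c$ so that the hyperplane $a't+b'u=c$ meets $D$ and has probability zero under the law of $X_2$. The test
$$\phi=\mathbf 1\{a'T_2+b'U_2>c\}$$
uses $T_2$ on $D$, and it equals $\mathbf 1\{a'T+b'U>\tilde c\}$ a.s. for a constant $\tilde c$. If $\phi+\Delta$ dominates it, then $\Delta\cdot(a'T+b'U-\tilde c)$ is nonpositive, and has mean zero by (4). So $\Delta=0$ a.s., and $\phi$ is admissible. ∎

The assumption in the first sentence of Corollary 4 cannot simply be removed.

**Example 2.** Let $X_2$ have a positive density on $(0,1)^2$, and let $X_1$ take the three values $(0,0)$, $(0,2)$ and $(1,4)$. These are not collinear, so $J>0$. However, $U$ determines $X_1$. The test $\mathbf 1\{T_2\notin[1/4,3/4]\}$ therefore accepts on an interval of $T$ given $U$, and it is admissible by Proposition 2.

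### 3.3 Which Tests Are Admissible?

When $X_2$ has full support, we can also decide about individual tests. Consider the following condition on a data-splitting test:

> $(\ast)$ $\phi=1-\mathbf 1_K$ a.e., for a Borel set $K$ whose sections $\{t:(t,u)\in K\}$ are convex; and $\phi(\cdot+v)=\phi$ a.e. for every $v\in S-S$.

**Theorem 5.** *In Model 1, suppose $X_2$ has an everywhere positive Lebesgue density.*

*(a) If $(\ast)$ fails, $\phi$ is strictly dominated.*

*(b) If $(\ast)$ holds, $\phi$ is admissible provided that either $k=1$, or $\Theta=\mathbb R^p$ and $K$ is convex.*

*(c) Let $k$ be arbitrary and $\Theta=\mathbb R^p$. Suppose $X_1$ is diffuse and $\operatorname{Var}(U_1)$ is nonsingular (or $p=k$). Then $\phi$ is admissible if and only if*
$$\phi=\mathbf 1\{T_2-BU_2\notin C\}\quad\text{a.s.}$$
*for a convex set $C$ with $C+\operatorname{range}J=C$.*

Thus, for $k=1$, condition $(\ast)$ is necessary and sufficient for admissibility, with no assumption at all on the first sample or the selection event.

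*Proof.* Part (a) follows from (5) and (6).

For (b), fix $s_0\in S$. Invariance under $S-s_0$ and Fubini's theorem give
$$\phi(X_2)=\phi(X-s_0)=\mathbf 1\{X\notin K+s_0\}\quad\text{a.s.}$$
This test has convex acceptance sections, so it satisfies (2). That settles $k=1$.

Suppose instead that $\Theta=\mathbb R^p$ and $K$ is convex. Since $X$ has a density, we may take $K$ closed. Let $\phi+\Delta$ dominate $\phi$. The complement of $K+s_0$ is a countable union of open half-spaces $\{c'x>d\}$, and $\Delta\le0$ on each of them. If $\Delta<0$ with positive probability on one of these half-spaces, then
$$\mathbb E_0\big[\Delta\,e^{\tau(c'X-d)}\big]\longrightarrow-\infty\qquad(\tau\to\infty),$$
because the contribution of $\{c'X\le d\}$ is at most one. This contradicts $\Lambda\ge0$. So $\Delta=0$ off $K+s_0$, while $\Delta\ge0$ on it. By (4), $\Delta=0$ a.s.

For (c), let $\phi$ be admissible. By (1) and Theorem 3(a), it is invariant along $(Bu,u)$ for all $u$, and along $(e,0)$ for $e\in\operatorname{range}J$. Hence $\phi(t,u)=f(t-Bu)$ a.e., where $f$ is invariant along $\operatorname{range}J$. By (5), $f=1-\mathbf 1_C$ a.e. for an open convex set $C$. Open convex sets that agree a.e. are equal, so $C+\operatorname{range}J=C$.

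Conversely, for such a set $C$, the set $\{(t,u):t-Bu\in C\}$ is convex and invariant under $V$. Part (b) then applies. ∎

## 4 Data Splitting for Linear Regression

Let
$$Y_i\sim N(G_i\beta+H_i\gamma,\ \sigma^2I_{n_i}),\qquad i=1,2,$$
and consider testing $\beta=0$, where $\beta\in\mathbb R^k$, at a level $\alpha\in(0,1)$. Assume that $F_2=(G_2,H_2)$ has full column rank. The first design $F_1=(G_1,H_1)$ is arbitrary, with $n_1\geq1$ rows. Let
$$\Gamma=(H_2'H_2)^{-1}H_2'G_2$$
be the coefficient matrix for the regression of $G_2$ on $H_2$.

**Corollary 6.** *The following hold for every selection event.*

*(a) If $\sigma^2$ is known, the usual $\chi^2$-test based on $Y_2$ (the two-sided $z$-test when $k=1$) is admissible if $G_1=H_1\Gamma$. Otherwise it is strictly dominated.*

*(b) If $\sigma^2$ is unknown and $n_2>\operatorname{rank}F_2$, the usual $F$-test based on $Y_2$ (the two-sided $t$-test when $k=1$) is strictly dominated.*

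*Proof.* In both cases $X_1$ is a polynomial in $Y_1$, so it is diffuse.

In (a), $X_i=F_i'Y_i$ and $V=\{F_1'y:y\in\mathbb R^{n_1}\}$. The test accepts when $T_2-\Gamma'U_2$ lies in a bounded ellipsoid. It is therefore invariant along $V$ exactly when $(G_1-H_1\Gamma)'y=0$ for all $y$. Its acceptance region is convex, so Theorems 3(a) and 5(b) give the result.

In (b), $X_i=(F_i'Y_i,\|Y_i\|^2)$, and $X_2$ has a positive density on
$$D=\{(b,s):s>b'(F_2'F_2)^{-1}b\}.$$
A linear function of $X_1$ that involves $\|Y_1\|^2$ is a nonconstant polynomial, so it is not constant on $A$. Hence $V$ contains the last coordinate direction. For almost every fixed $b$, the $F$-statistic decreases from $\infty$ to $0$ as $s$ increases. The test is thus not blind to this direction, and Theorem 3(a) applies. ∎

These tests have exact level $\alpha$, so the conclusions hold under the FST definition as well. Part (b) includes Example 1. It holds even if $F_1=0$, when the first sample carries information only about $\sigma^2$.

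Part (a) shows how much of the FST exception survives. When $k=1$ and $G_1$ lies in the column space of $H_1$, the statistic $T_1$ is a function of $U_1$. The split test is still inadmissible, unless the first sample obeys exactly the linear relation fitted in the second.

## 5 Data Splitting Beyond Exponential Families

### 5.1 An Improvement Against All Alternatives

We now make no assumption about the alternative. Expectations in this section are unconditional unless stated otherwise.

**Model 7 (I.i.d. sampling).** The samples $Y_1$ and $Y_2$ consist of $n_1$ and $n_2$ i.i.d. observations from a distribution $P$ on a standard Borel space $\mathcal Z$. For some $r<\min(n_1,n_2)$, a block $W$ of $r$ observations has a statistic $U(W)$ that is sufficient *for the null hypothesis*. That is, one kernel $\kappa_u$ gives the law of $W$ given $U(W)=u$ under every $P\in H_0$.

For a simple null $\{P_0\}$, take $r=1$, $U$ constant and $\kappa=P_0$.

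Write $Y_1=(Z,W,Q)$ and $Y_2=(Z',W',Q')$. Here $Z$ and $Z'$ are single observations, $W$ and $W'$ are blocks of size $r$, and $Q$ and $Q'$ hold the rest. For $\xi=(z,z',q,q')$ and a data-splitting test $\phi$, define
$$\chi_\xi(w)=\mathbf 1_A(z,w,q)\,\mathbf 1_A(z',w,q),\qquad
\delta_\xi(w)=\phi(z,w,q')-\phi(z',w,q'),\qquad
\rho_\xi=\chi_\xi|\delta_\xi|.$$
Thus $\rho_\xi$ is positive where exchanging $z$ and $z'$ preserves selection and changes the test.

Let $g_1,g_2,\dots$ be the indicators of the sets in a countable algebra that generates the Borel sets of $\mathcal Z^r$. Put
$$h_{j,\xi}(w)=\rho_\xi(w)\int\{g_j(w)-g_j(\tilde w)\}\,\rho_\xi(\tilde w)\,\kappa_{U(w)}(d\tilde w),$$
and define
$$\phi^*=\phi(Y_2)+\frac12\chi_\xi(W)\,\delta_\xi(W')+\frac12\sum_{j\ge1}2^{-j}h_{j,\xi}(W)\,h_{j,\xi}(W'),\tag{7}$$
where $\xi=(Z,Z',Q,Q')$. The second term averages over the exchange, and the third uses the room that this creates. The construction involves only $\phi$, $A$ and the null hypothesis.

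**Theorem 8.** *In Model 7, $\phi^*$ is a test. For every distribution $P$ that gives $A$ positive probability,*
$$\mathbb E_P[\phi^*\mid A]-\mathbb E_P[\phi\mid A]=\frac1{2\,\mathbb P_P(A)}\sum_{j\ge1}2^{-j}\,\mathbb E_P\Big[\Big(\int h_{j,\xi}\,dP^r\Big)^2\Big]\ \ge\ 0.\tag{8}$$
*The difference is zero for every $P\in H_0$. Suppose $P$ is equivalent to some $P_0\in H_0$, and let $L=dP^r/dP_0^r$. Then the difference is positive unless, for almost every $\xi$, $L$ agrees a.s. with a function of $U$ on the set $\{\rho_\xi>0\}$.*

*Proof.* Since $|h_{j,\xi}|\le\rho_\xi$, the last term of (7) is at most $\frac12\chi_\xi(W)|\delta_\xi(W')|$ in absolute value. If $\chi_\xi(W)=0$, then $\phi^*=\phi$. Otherwise $\phi^*$ lies between $\phi(Z',W',Q')$ and $\phi(Z,W',Q')$. So $\phi^*$ is a test, and $\phi^*-\phi$ vanishes off $A$.

Exchanging $Z$ and $Z'$ preserves the joint law under any $P$. It fixes $\chi_\xi$ and reverses the sign of $\delta_\xi$, so the second term of (7) has mean zero. Given $\xi$, the blocks $W$ and $W'$ are independent with law $P^r$. This proves (8).

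Fix $\xi$ and drop it from the notation. Write $\kappa(f)=\int f\,d\kappa_{U(W)}$, so that
$$h_j=\rho\,\{g_j\kappa(\rho)-\kappa(\rho g_j)\}.$$
Under any null distribution,
$$\mathbb E[h_j\mid U]=\kappa(\rho g_j)\kappa(\rho)-\kappa(\rho)\kappa(\rho g_j)=0.$$
Hence (8) vanishes on $H_0$.

Finally, conditioning on $U$ under $P_0$ gives
$$\int h_j\,dP^r=\mathbb E_{P_0}[Lh_j]=\mathbb E_{P_0}\big[g_j\,\rho\,\{L\kappa(\rho)-\kappa(\rho L)\}\big].$$
If this is zero for all $j$, then $\rho\{L\kappa(\rho)-\kappa(\rho L)\}=0$ a.s. Since $\kappa(\rho)>0$ a.s. on $\{\rho>0\}$, we get $L=\kappa(\rho L)/\kappa(\rho)$ on that set. The right side is a function of $U$. ∎

### 5.2 Arbitrary Selection Events

Theorem 8 applies to discrete and continuous data alike. For continuous data, we can give a condition for a strict gain that does not involve $A$. Call $\phi$ *sensitive* if, for almost every $(z,z',w)$, the functions $\phi(z,w,\cdot)$ and $\phi(z',w,\cdot)$ differ on a set of positive probability.

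**Corollary 9.** *In Model 7, suppose all distributions in the model are equivalent, and fix $P_0\in H_0$. Suppose that for each alternative $P$, the conditional law of $L(W)$ given $U(W)$ has no atoms. Then every sensitive data-splitting test is strictly dominated, whatever the selection event.*

*Proof.* The likelihood ratio cannot equal a function of $U$ on any set of positive probability. So it suffices to show that $\mathbb E_{P_0}\rho_\xi(W)>0$. We have
$$\mathbb E_{P_0}\chi_\xi(W)=\mathbb E_{P_0}\big[\mathbb P_{P_0}(A\mid W,Q)^2\big]\ge\mathbb P_{P_0}(A)^2>0.$$
The variable $\chi_\xi(W)$ does not involve $Q'$. By sensitivity, the average of $|\delta_\xi(W)|$ over $Q'$ is a.s. positive. ∎

**Example 3 (Cauchy location).** To test $\theta=0$ in the Cauchy location family, let $g(z)=2z/(1+z^2)$. The split score test rejects when $|\sum g(Z_j)|>c$, the sum running over the second sample. Assume $0<c<n_2-4$ and $n_1\ge2$.

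For $\theta\neq0$ the likelihood ratio is a nonconstant rational function, so it has no atoms. The sum of $g$ over $Q'$ has support $[-(n_2-2),n_2-2]$. If $g(z')<g(z)$, then for any $w$ there is positive probability that the total with $z'$ falls just below $c$ while the total with $z$ exceeds $c$. The test is therefore sensitive, and it is strictly dominated after any selection.

**Example 4 (Testing normality).** For the composite null of all normal distributions, take $r=3$ and $U=(\sum w_i,\sum w_i^2)$. The kernels $\kappa_u$ are uniform distributions on circles.

Let $P$ have density $e^f$ with $f$ real-analytic on $\mathbb R$. The derivative of $\log L$ along a circle is proportional to
$$\sum_{i=1}^3f'(w_i)(w_{i+1}-w_{i+2}),$$
with indices taken modulo 3. This vanishes identically only if $f'$ is affine, that is, only if $P$ is normal. Otherwise $L$ is a nonconstant analytic function on almost every circle, and so has no atoms given $U$. Thus (7) improves any sensitive split test of normality against all such alternatives at once.

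### 5.3 Is Leftover Information Always Enough?

Corollary 4 suggests a simpler claim: in any regular model, a nontrivial split test is inadmissible whenever the first sample retains enough information. This claim is false. Some condition is needed both on the test and on the null. We begin with the test.

**Example 5.** Test $P=P_0$ against all other distributions equivalent to $P_0$, and fix a set $E$ with $0<P_0(E)<1$. Select when every first-sample observation lies in $E$, and reject when every second-sample observation does. The first sample retains information about $P(\cdot\mid E)$.

Suppose $\phi+\Delta$ dominates this test. Letting $P$ tend to $P_0(\cdot\mid E)$ in total variation shows that $\Delta$ has nonnegative $P_0$-mean on $E^{n_1+n_2}$. But $\Delta\le0$ there, so $\Delta=0$ a.e. on that set. On the rest of $A$ we have $\Delta\geq0$, and the constraint at $P_0$ forces $\Delta=0$. The test is therefore admissible.

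The obstruction from the null is more serious, since it affects every test.

**Proposition 10.** *For any $n_1,n_2\geq1$, there is a two-parameter family of positive real-analytic densities $p_{\theta,\zeta}$ on $[0,1]$ with the following properties. For every selection event, the leftover Fisher information in $Y_1$ is nonsingular at every parameter value. Yet every test of $\theta=0$ against $\theta\neq0$ is admissible.*

*Proof.* Let $n=n_1+n_2$ and $m=n+1$. For $\theta\in\mathbb R$ and $0<\zeta<1/2$, put
$$p_{\theta,\zeta}(z)\propto e^{\theta z}q_\zeta(z),\qquad q_\zeta(z)=1+\sum_{j\ge1}\zeta^{m^j}\cos(j\pi z).$$
The coefficients sum to less than one and decay faster than any exponential. So $q_\zeta$ is a positive density, analytic in $(z,\zeta)$.

Let $s=\partial_\zeta\log q_\zeta$. If the leftover information were singular, a nontrivial combination $\sum_{i\le n_1}\{aZ_i+b\,s(Z_i)\}$ would be a.s. constant on $A$. By analyticity, $az+b\,s(z)$ would be constant. Since $s$ is even, differentiating at $z=0$ gives $a=0$. Also $s$ has mean zero under $q_\zeta$ and is not identically zero, so $b=0$. This is a contradiction.

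Now suppose $\phi^*$ dominates $\phi$. Let $\Delta$ be the average of $(\phi^*-\phi)\mathbf 1_A$ over all permutations of the $n$ observations. Continuity of power at $\theta=0$ gives
$$\int\Delta(z_1,\dots,z_n)\prod_{i=1}^nq_\zeta(z_i)\,dz=0\qquad\text{for all }0<\zeta<1/2.$$
Expand the left side as a power series in $\zeta$. The product $\prod_i\cos(j_i\pi z_i)$, with all $j_i\ge0$, carries the exponent $\sum_{i:j_i\ge1}m^{j_i}$. Each multiplicity is less than $m$, so this exponent determines the multiset $\{j_1,\dots,j_n\}$.

Since $\Delta$ is symmetric, it follows that $\Delta$ is orthogonal to every such product. These products form an orthogonal basis of $L^2([0,1]^n)$, so $\Delta=0$ a.e. The two tests thus have the same power function, a contradiction. ∎

In this model even the constant test $\phi\equiv\alpha$ is admissible, under either definition in Section 2.1.

## 6 Discussion

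Leftover information measures what data splitting throws away. For continuous exponential families it also decides whether that loss can be recovered as power: every nontrivial split test can be improved exactly when the efficient leftover information is nonsingular. Beyond exponential families, the decisive structure lies in the null hypothesis. A sufficient statistic for the null permits one improvement against all alternatives, while a null as rich as that of Proposition 10 permits none.

Three limitations remain. For $k\ge2$, Theorem 5 characterizes individual admissible tests only under the hypotheses of part (c). A characterization in full generality would have to decide which tests with convex sections are admissible even when there is no first sample, and we have not done this. In Section 5, our conditions for inadmissibility are sufficient, but we do not claim that they are necessary. Finally, the dominating tests we construct are randomized and need not themselves be admissible, and their gain in power may be small.
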